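\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\nvol}{\widehat{\vol}}
\newcommand{\eHK}{e_{HK}}
\newcommand{\fm}{\mathfrak m}
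\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bu}{\bullet}

\begin{document}

\title[Asymptotic colengths and volumes of threefold singularities]{Asymptotic colengths and volumes of threefold singularities: an approach by linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the asymptotic colength of a weakly $p$-family of irreducible ideals with an infimum of normalized Hilbert--Samuel multiplicities. The constants are optimal in dimension three. As a consequence, the $F$-signature $s$ and the $F$-volume of a strongly $F$-regular, log $\QQ$-Gorenstein threefold pair satisfy $\Fvol/27\leqslant s\leqslant \Fvol/24$ in every characteristic. For a complex klt threefold singularity, the $F$-signatures of the reductions modulo $p$ lie asymptotically between $1/27$ and $1/24$ of the normalized volume. The main tool is a deformation, built from linkage, which splits complete intersections off an irreducible ideal of a singular ring.
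\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the size of the limits
\[
\vol(I_\bu)=\lim_{q\to\infty}\frac{\ell(R/I_q)}{q^d}.
\]
Here $(R,\fm)$ is a complete local domain of dimension $d$ and characteristic $p>0$, and $I_\bu=\{I_q\}$ is a family of ideals indexed by the powers $q$ of $p$. Following Das and Meng \cite{DM}, we call $I_\bu$ a \emph{weakly $p$-family} if $cI_q^{[p]}\subset I_{pq}$ for some $c\neq0$ and all $q$. We call it \emph{BBL} if $\fm^{Cq}\subset I_q$ for some $C$ and all $q$.

Extending \cite{Tuc,PT,HJ}, Das and Meng prove that the limit exists for every BBL weakly $p$-family, and they characterize its positivity. Much less is known about its value, even in the two principal examples: the Hilbert--Kunz multiplicity $\eHK(I)$ and the $F$-signature $s(R,\Delta)$ of a pair.

\smallskip
\textbf{Volumes of singularities:} In characteristic zero, the role of the $F$-signature is played by Li's normalized volume \cite{Li} of a klt singularity $x\in(X,\Delta)$. Liu \cite{Liu} showed that it is given by the first formula below. The second formula defines its analogue in characteristic $p$, the \emph{$F$-volume} \cite{LLX}:
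\begin{equation}\label{eq:volumes}
\nvol(x,X,\Delta)=\inf_{\fa}\ \lct(X,\Delta;\fa)^d\,e(\fa),\qquad
\Fvol(R,\Delta)=\inf_{\fa}\ \fpt(R,\Delta;\fa)^d\,e(\fa).
\end{equation}
Here $\fa$ runs over the $\fm$-primary ideals, and $e(\fa)$ is the Hilbert--Samuel multiplicity.

A smooth point has $s=1$ and $\nvol=d^d$. This leads to the question whether the reductions modulo $p$ of a klt singularity satisfy
\begin{equation}\label{eq:question}
\liminf_{p\to\infty}s(R_p,\Delta_p)\geqslant \nvol(x,X,\Delta)/d^d;
\end{equation}
see \cite{MPST,Tay}.

Carvajal-Rojas, Schwede and Tucker \cite{CST} asked whether the left side is positive. Takagi and Yamaguchi \cite{TY} proved this for pure subrings of regular rings. Liu and Pande \cite{LP} proved it for threefold singularities that are not weakly exceptional, and compared the two invariants in that case. Positivity in general was recently established by Ajit and Apsley \cite{AA} and by Luo and Polstra \cite{LuP}. For standard graded rings, the latter paper gives a lower bound in terms of the dimension, the embedding dimension and the normalized volume.

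In a fixed characteristic one has $d!\,s\leqslant\Fvol\leqslant d^d\,d!\,s$ \cite[\S6.3.1]{LLX}. For threefolds this reads $6s\leqslant\Fvol\leqslant162s$. We show that the optimal constants are $24$ and $27$, and that \eqref{eq:question} holds for every klt threefold pair.

\subsection{Results in present work}

The comparison holds for a general class of families. We call an ideal $G$ of finite colength \emph{irreducible} if $R/G$ is Gorenstein or zero.

\begin{definition}
Let $I_\bu$ be a BBL weakly $p$-family.
\begin{enumerate}
\item For a proper ideal $\fa$, put $\theta(\fa)=\limsup_{q\to\infty}\frac1q\min\{n:\fa^n\subset I_q\}$.
\item Put $\Fvol(I_\bu)=\inf\theta(\fa)^de(\fa)$, where $\fa$ runs over the $\fm$-primary ideals.
\item We say that $I_\bu$ is \emph{weakly irreducible} if there is $c\neq0$ such that, for infinitely many $q$, some irreducible ideal $G_q$ satisfies $cG_q\subset I_q\subset G_q$.
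\end{enumerate}
\end{definition}

Throughout the paper we write
\[
\gamma_d=\max\{d^d,\ \tfrac12\,d!\,(d-1)^d\},\qquad\text{so that}\quad\gamma_2=4,\quad\gamma_3=27.
\]

\begin{headthm}[Theorem \ref{thm:families}]\label{A}
Let $R$ be a complete normal Cohen--Macaulay local domain of characteristic $p>0$ and dimension $d\geqslant2$, with algebraically closed residue field. Every weakly irreducible BBL weakly $p$-family satisfies
\[
2^{d-1}d!\,\vol(I_\bu)\leqslant\Fvol(I_\bu)\leqslant\gamma_d\vol(I_\bu).
\]
In particular, if $d=3$, then $24\vol(I_\bu)\leqslant\Fvol(I_\bu)\leqslant27\vol(I_\bu)$.
\end{headthm}

The first inequality follows from a duality argument that Pande \cite{Pan} used for section rings. The substance of the theorem is the second inequality.

Its starting point is the following observation. Suppose that an ideal $I$ of colength $N$ in a regular ring is a flat limit of ideals of $N$ distinct points. The limits of the powers of these ideals form a graded family $\fb_\bu$ of multiplicity $N$ with $\fb_{dq}\subset I^{[q]}$, and this produces the constant $d^d$. For one point, this is the mechanism behind the volume bounds in \cite{Fuj,LX}. In a regular ring of dimension three, irreducible ideals are smoothable, by the structure theory in \cite{Wat,BE}. That theory requires finite projective dimension, so it is not available in a singular ring.

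We replace smoothability by a dichotomy. Link $I$ through a minimal reduction $\fq$ to an almost complete intersection $\fq+fR$. If $f$ is not integral over $\fq$, then moving $\fq$ inside $\fq+fR$ splits a nonempty complete intersection off $I$. That part contributes the constant $d^d$. If $f$ is integral over $\fq$, we gain one power of $\fq$ in a containment of Brian\c con--Skoda type. We also gain a factor $2$ in Lech's inequality, and together these give the constant $\frac12d!(d-1)^d$. In dimension three this is $24$, which is less than $27$.

\subsection{Applications}
\phantom{}

\textbf{$F$-signature:} The splitting ideals of a log $\QQ$-Gorenstein pair form a weakly irreducible family. This gives the following result, with no condition on the characteristic or on the index.

\begin{headthm}[Theorem \ref{thm:pairs}]\label{B}
Let $(R,\Delta)$ be a complete local strongly $F$-regular pair of dimension three, with algebraically closed residue field and with $K_R+\Delta$ $\QQ$-Cartier. Then
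\[
\frac{\Fvol(R,\Delta)}{27}\leqslant s(R,\Delta)\leqslant\frac{\Fvol(R,\Delta)}{24}.
\]
\end{headthm}

\textbf{Normalized volume:} For large $p$, the normalized volume determines the $F$-signature of a threefold singularity up to a factor $9/8$.

\begin{headthm}[Theorem \ref{thm:zero}]\label{C}
Let $x\in(X,\Delta)$ be a complex klt singularity of dimension three. Then
\[
\frac{\nvol(x,X,\Delta)}{27}\leqslant\liminf_{p\to\infty}s(R_p,\Delta_p)\leqslant\limsup_{p\to\infty}s(R_p,\Delta_p)\leqslant\frac{\nvol(x,X,\Delta)}{24}.
\]
\end{headthm}

The limits are taken over general closed points of an arithmetic model, as explained in Section \ref{sec:zero}.

\begin{remark}
\begin{enumerate}
\item Both constants are optimal in Theorems \ref{B} and \ref{C}. A smooth point attains $27$, and the ordinary double point attains $24$.
\item We prove both theorems in every dimension, with the constants of Theorem \ref{A}. For $d=2$ these constants agree, so $s=\Fvol/4$ and $\lim_ps(R_p,\Delta_p)=\nvol/4$. The latter identity was found for binomial curves in \cite{BCPT}.
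\item We do not prove \eqref{eq:question} for $d\geqslant4$, and we do not prove that $s(R_p,\Delta_p)$ converges for $d=3$.
\end{enumerate}
\end{remark}

\textbf{Outline.} Section \ref{sec:basic} sets up notation. Section \ref{sec:lech} improves Lech's inequality for irreducible ideals. Section \ref{sec:link} constructs the deformation and is the core of the paper. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sec:families} and \ref{sec:pairs}. Section \ref{sec:zero} transports Theorem \ref{B} to characteristic zero.

\section{Conventions and basic notions}\label{sec:basic}

In Sections \ref{sec:basic}--\ref{sec:pairs}, $(R,\fm,k)$ is as in Theorem \ref{A}, and $k$ is identified with the coefficient field. The letters $q$ and $Q$ denote powers of $p$. The unit ideal is assigned Hilbert--Kunz multiplicity $0$. We refer to \cite{HS} for integral closures, reductions and Rees valuations.

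\subsection{Lengths and irreducible ideals}
For an ideal $\fb$ of finite colength and $g\in R$, we have
\begin{equation}\label{eq:colon}
\ell(R/\fb)=\ell(R/(\fb:g))+\ell(R/(\fb+gR)).
\end{equation}
If $g,z_1,\dots,z_{d-1}$ is a system of parameters of colength $\kappa$, then
\begin{equation}\label{eq:box}
\ell\bigl(R/(g^a,z_1^b,\dots,z_{d-1}^b)\bigr)=\kappa\, ab^{d-1}.
\end{equation}
An ideal $G$ of finite colength is irreducible if and only if it is the largest ideal in the kernel of some $k$-linear form on $R$. In that case every ideal $\fc\supset G$ satisfies
\begin{equation}\label{eq:dual}
G:(G:\fc)=\fc,\qquad \ell(R/G)=\ell(R/\fc)+\ell(R/(G:\fc)).
\end{equation}

\subsection{Families and thresholds}
We use the Volume $=$ Multiplicity formula in two forms.

\begin{theorem}[{\cite{Cut}, \cite[Theorems A and C]{DM}}]\label{thm:volmult}
\begin{enumerate}
\item If $\fb_n$, $n\geqslant1$, are $\fm$-primary ideals with $\fb_m\fb_n\subset\fb_{m+n}$, then the limits of $d!\,\ell(R/\fb_n)/n^d$ and $e(\fb_n)/n^d$ exist and are equal.
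\item If $I_\bu$ is a BBL weakly $p$-family, then $\vol(I_\bu)$ exists and equals $\lim_q\eHK(I_q)/q^d$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:theta}
For proper ideals, $\theta$ preserves inclusions, $\theta(\fa^n)=\theta(\fa)/n$, and $\theta(\fa+\fb)\leqslant\theta(\fa)+\theta(\fb)$. If $\fc^{[q]}\subset\fb$, then $\theta(\fc)\leqslant q\,\theta(\fb)$.
\end{lemma}

\begin{proof}
The first two assertions are immediate. The third follows from $(\fa+\fb)^{m+n}\subset\fa^m+\fb^n$. If $\fc$ has $r$ generators, then $\fc^{q(n+r)}\subset(\fc^{[q]})^n$, which gives the last one.
\end{proof}

\subsection{An auxiliary family}

\begin{setup}\label{setup}
Fix an ideal $\omega\subset\fm$ isomorphic to the canonical module of $R$. Fix a nonzero additive map $\phi:R\to R$ with $\phi(a^pb)=a\phi(b)$. Fix $0\neq\delta\in\omega$ for which there are finitely many $a_j,b_j\in R$ with
\begin{equation}\label{eq:basis}
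\delta r=\sum_j b_j\,\phi(a_jr)^p\qquad\text{for all }r\in R.
\end{equation}
For $q=p^e$, let $\phi_q$ be the $e$-th iterate of $\phi$.
\end{setup}

Such data exist. The ring $R$ is $F$-finite, so there is a nonzero $\phi$. Let $L$ be the fraction field and let $\{b_j\}$ be a basis of $L$ over $L^p$. Every $p^{-1}$-linear map $L\to L$ has the form $\phi(a\,\cdot)$ with $a\in L$. Hence $r=\sum b_j\phi(a_jr)^p$ for suitable $a_j\in L$. Now clear denominators and multiply by a nonzero element of $\omega$.

\begin{remark}\label{rem:base}
Setup \ref{setup} is stable under extension of $k$. For an algebraically closed field $K\supset k$, let $R_K=\varprojlim\,(R/\fm^n)\otimes_kK$. The map $R\to R_K$ is formally smooth, hence regular \cite{And}. So $R_K$ is a normal Cohen--Macaulay local domain with canonical ideal $\omega R_K$. Extend $\phi$ by $\phi(r\otimes\lambda)=\phi(r)\otimes\lambda^{1/p}$ and by continuity. Both sides of \eqref{eq:basis} are $K$-linear and continuous in $r$, so that identity holds on $R_K$.
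\end{remark}

For an ideal $I$, put $I^{\langle q\rangle}=\{r\in R:\phi_q(rR)\subset I\}$.

\begin{lemma}\label{lem:aux}
Adopt Setup \ref{setup}. Then $\delta^{q-1}I^{\langle q\rangle}\subset I^{[q]}\subset I^{\langle q\rangle}$. If $I$ is irreducible, so is $I^{\langle q\rangle}$.
\end{lemma}

\begin{proof}
The second containment is clear. We prove the first by induction, the case $q=1$ being trivial. If $r\in I^{\langle pq\rangle}$, then $\phi(a_jr)\in I^{\langle q\rangle}$. By \eqref{eq:basis} we get $\delta^{p(q-1)+1}r\in I^{[pq]}$, and $p(q-1)+1\leqslant pq-1$.

If $I$ is the largest ideal in the kernel of a linear form $\lambda$, then $I^{\langle q\rangle}$ is the largest ideal in the kernel of the linear form $r\mapsto\lambda(\phi_q(r))^q$.
\end{proof}

\section{Lech's inequality for irreducible ideals}\label{sec:lech}

Every $\fm$-primary ideal satisfies $e(I)\leqslant d!\,\eHK(I)$. For irreducible ideals the constant can be halved, up to an error that will be negligible in families.

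\begin{proposition}\label{prop:lech}
Adopt Setup \ref{setup}. Every irreducible $\fm$-primary ideal $I$ satisfies
\[
e(I)\leqslant\frac{d!}{2}\bigl(\eHK(I)+2\eHK(I+\delta R)\bigr).
\]
\end{proposition}

\begin{proof}
Fix $q$ and put
\[
G=I^{\langle q\rangle},\qquad \fc=\overline{I^q}:\delta^q,\qquad \fd=G:\fc .
\]
By Lemma \ref{lem:aux}, $G$ is irreducible and $I^{[q]}\subset G\subset\fc$. For each Rees valuation $v$ of $I$, put $\beta_v=q(v(I)-v(\delta))$. Then $\fc$ consists of the elements $r$ with $v(r)\geqslant\beta_v$ for all $v$.

Since $k$ is infinite, there is $h\in I$ with $v(h)=v(I)$ for all these $v$. Thus $\fc:h=\fc:I$. Since $\fc=G:\fd$, this says that $G:h\fd=G:I\fd$. By \eqref{eq:dual} we get $G+h\fd=G+I\fd$, and hence
\begin{equation}\label{eq:full}
I\fd\subset h\fd+\fc .
\end{equation}

We claim that $v(I)+v(\fd)\geqslant\beta_v$ for every $v$. Suppose that this fails for some $v$. Choose $y\in\fd$ with $v(y)=v(\fd)$, and let $U$ be the image of $y^{-1}\fd$ in the residue field $k_v$. Since $v(\fm)>0$, the space $U$ is a nonzero finite-dimensional $k$-vector space.

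Divide \eqref{eq:full} by $hy$. Since $v(hy)<\beta_v$, the contribution of $\fc$ vanishes in $k_v$. So for each $g\in I$, the residue of $g/h$ maps $U$ into $U$, and is therefore algebraic over $k$. But the valuation ring of $v$ is a localization of the normalization of $R[I/h]$ at a prime of height one. Hence $k_v$ is algebraic over the field generated by these residues. On the other hand, $k_v$ has transcendence degree $d-1\geqslant1$ over $k$, by the dimension formula. This contradiction proves the claim.

By the claim, both $\fc$ and $\fd$ lie in $\overline{I^{q-1}}:\delta^q$. From \eqref{eq:dual} and \eqref{eq:colon} we obtain
\begin{align*}
\ell(R/I^{[q]})\geqslant\ell(R/G)&\geqslant2\,\ell\bigl(R/(\overline{I^{q-1}}:\delta^q)\bigr)\\
&\geqslant2\,\ell\bigl(R/\overline{I^{q-1}}\bigr)-2\,\ell\bigl(R/(I+\delta R)^{[q]}\bigr).
\end{align*}
Since $R$ is analytically unramified, $\ell(R/\overline{I^n})/n^d\to e(I)/d!$. Divide by $q^d$ and let $q\to\infty$.
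\end{proof}

\section{Deformation by linkage}\label{sec:link}

Throughout this section we adopt Setup \ref{setup}. The induction is carried out on the following invariant of a single ideal.

\begin{definition}
Let $I$ be an ideal of finite colength. A pair $(\fa,\tau)$, with $\fa$ an $\fm$-primary ideal and $\tau>0$, is \emph{admissible for $I$} if
\[
\delta\,\phi_q\bigl(\fa^{\lceil\tau q\rceil}\bigr)\subset I\qquad\text{for all }q\gg0.
\]
We let $W(I)$ be the infimum of $\tau^de(\fa)$ over all admissible pairs. In particular $W(R)=0$.
\end{definition}

Let $I$ be irreducible and $\fm$-primary, and let $\fq=(g_1,\dots,g_d)$ be a minimal reduction of $I$. The module $\omega/\fq\omega$ is the injective hull of $k$ over $R/\fq$, so $R/I$ embeds in it. Thus
\begin{equation}\label{eq:link}
I=\fq\omega:_Rf\qquad\text{for some } f\in\omega\subset\fm.
\end{equation}
We treat the cases $f\in\overline\fq$ and $f\notin\overline\fq$ separately.

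\begin{lemma}\label{lem:integral}
If $f\in\overline\fq$, then $W(I)\leqslant(d-1)^de(I)$.
\end{lemma}

\begin{proof}
There is $r$ such that $f^q\in\fq^{q-r}$ for all $q\geqslant r$. Let $\tau>d-1$. For $q\gg0$ we have
\[
f^q\fq^{\lceil\tau q\rceil}\subset\fq^{dq}\subset\fq^{[q]}.
\]
Apply $\phi_q$ and multiply by $\delta\in\omega$. This gives $f\delta\,\phi_q(\fq^{\lceil\tau q\rceil})\subset\fq\omega$. By \eqref{eq:link}, the pair $(\fq,\tau)$ is admissible for $I$. Finally, $e(\fq)=e(I)$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $f\notin\overline\fq$. Then there are an algebraically closed field $K\supset k$, an irreducible ideal $I'\subset R_K$ and an integer $N>0$ such that:
\begin{enumerate}
\item $\ell(R_K/I')=\ell(R/I)-N$;
\item $\eHK(I')\leqslant\eHK(I)-N$ and $\eHK(I'+\delta R_K)\leqslant\eHK(I+\delta R)$;
\item $W(I)\leqslant W(I')+d^dN$.
\end{enumerate}
\end{lemma}

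\begin{proof}
\emph{Step 1: the ideal $I'$.} Put $J=\fq+fR$ and $N=e(\fq)-e(J)$. By Rees's multiplicity theorem, $N>0$.

The special fiber ring of $J$ is a quotient of $k[T_0,\dots,T_d]$, with $T_0\mapsto f$ and $T_i\mapsto g_i$. It has dimension $d$, so some nonzero form $H$ maps to zero in it. Choose $c_1,\dots,c_d\in k$ with $H(1,-c_1,\dots,-c_d)\neq0$. Let $K$ be an algebraic closure of $k((u))$, and put
\[
g_i'=g_i+uc_if,\qquad\fq'=(g_1',\dots,g_d')R_K,\qquad I'=\fq'\omega:_{R_K}f.
\]
We have $H(1,-uc_1,\dots,-uc_d)\neq0$. So the forms $T_i+uc_iT_0$ are parameters of the special fiber ring of $JR_K$. Thus $\fq'$ is a reduction of $JR_K$, and $\ell(R_K/\fq')=e(J)$. The ring $R_K/I'$ embeds in $\omega R_K/\fq'\omega$, which has simple socle. Hence $I'$ is irreducible.

\smallskip
\emph{Step 2: a flat family.} Let $k((t))\subset K$ be any finite extension of $k((u))$. Put
\[
V=k[[t]],\quad\cR=R[[t]],\quad\Omega=\omega\cR,\quad\cQ=(g'_1,\dots,g'_d)\cR,\quad\cI=\cQ\Omega:_{\cR}f.
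\]
Note that $\cQ\subset\cI$. The elements $g_1',\dots,g_d',t$ form a system of parameters of $\cR$, and $\Omega$ is a maximal Cohen--Macaulay module. So $\cR/\cQ$ and $\Omega/\cQ\Omega$ are finite free $V$-modules.

Since $f\Omega\subset f\cR$, we have $\cQ\Omega+f\cR=\fq\Omega+f\cR$. This gives an exact sequence
\[
0\to\cR/\cI\xrightarrow{\ f\ }\Omega/\cQ\Omega\to\bigl(\omega/(\fq\omega+fR)\bigr)[[t]]\to0.
\]
Its last term is free over $V$, so it stays exact modulo $t$. By \eqref{eq:link}, $\cR/\cI$ is a free $V$-module whose reduction modulo $t$ is $R/I$.

Let $P_0=\fm\cR,P_1,\dots,P_r$ be the minimal primes of $\cQ$. Let $n_i$ be the degree of the residue field of $P_i$ over $k((t))$.

We regard $\cR$ as a subring of $R_K$. Since $\cR_{P_0}/P_0^n\cR_{P_0}=(R/\fm^n)\otimes_kk((t))$ for all $n$, the map $\cR_{P_0}\to R_K$ is flat and preserves lengths. In particular $\cI R_K=I'$.

For $i\geqslant1$ we have $f\notin P_i$, because otherwise $\fq\subset P_i$ and $P_i=P_0$. Hence $\Omega_{P_i}=\cR_{P_i}$ and $\cI_{P_i}=\cQ_{P_i}$. This is a parameter ideal of the $d$-dimensional Cohen--Macaulay ring $\cR_{P_i}$.

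If $M$ is a finitely generated $\cR$-module killed by a power of $\cQ$, then
\begin{equation}\label{eq:rank}
\ell(M/tM)\geqslant\rank_VM=\ell(M\otimes_\cR R_K)+\sum_{i\geqslant1}n_i\,\ell(M_{P_i}),
\end{equation}
with equality when $M$ has no $t$-torsion. Taking $M=\cR/\cQ$ gives
\[
\sum_{i\geqslant1}n_i\,\ell\bigl((\cR/\cQ)_{P_i}\bigr)=e(\fq)-e(J)=N.
\]

\smallskip
\emph{Step 3: proof of (1) and (2).} Assertion (1) is \eqref{eq:rank} for $M=\cR/\cI$. For $M=\cR/\cI^{[q]}$ we get
\[
\ell(R/I^{[q]})\geqslant\ell(R_K/I'^{[q]})+Nq^d.
\]
For $M=\cR/(\cI+\delta\cR)^{[q]}$ we get
\[
\ell\bigl(R/(I+\delta R)^{[q]}\bigr)\geqslant\ell\bigl(R_K/(I'+\delta R_K)^{[q]}\bigr).
\]
Letting $q\to\infty$ proves (2).

\smallskip
\emph{Step 4: proof of (3).} Let $(\fa,\tau)$ be admissible for $I'$. The ideal $\fa$ has finite colength in $R_K$. So we may choose the extension $k((t))$ in Step 2 in such a way that $\fa$ is generated by elements of $\cR$. Put
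\[
\cB_n=\bigl(\fa^{\lceil\tau n\rceil}\cap\cR\bigr)\cap\bigcap_{i\geqslant1}\bigl(\cQ^{dn}\cR_{P_i}\cap\cR\bigr),
\]
and let $\fb_n\subset R$ be the reduction of $\cB_n$ modulo $t$. Then $\fb_m\fb_n\subset\fb_{m+n}$. The module $\cR/\cB_n$ has no $t$-torsion, so \eqref{eq:rank} gives
\[
\ell(R/\fb_n)=\ell\bigl(R_K/\fa^{\lceil\tau n\rceil}\bigr)+N\binom{dn+d-1}{d}.
\]
By Theorem \ref{thm:volmult}(1),
\begin{equation}\label{eq:mass}
\lim_{n\to\infty}e(\fb_n)/n^d=\tau^de(\fa)+d^dN.
\end{equation}

We claim that $\delta\phi_q(\fb_q)\subset I$ for $q\gg0$. Let $\cR'=R[[t^{1/q}]]\subset R_K$. The map $\phi_q$ of $R_K$ sends $\cR$ into $\cR'$, by the formula
\[
\phi_q\Bigl(\sum_j r_jt^j\Bigr)=\sum_j\phi_q(r_j)\,t^{j/q}.
\]
Let $b\in\cB_q$. The module $\cR'/\cI\cR'$ is free over $\cR/\cI$, so its associated primes in $\cR$ are among the $P_i$. We check that the class of $\delta\phi_q(b)$ in this module vanishes at each $P_i$.

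The localization at $P_0$ embeds in $R_K/I'$, which is obtained from it by extending scalars from $k((t^{1/q}))$ to $K$. There the class vanishes for $q\gg0$, because $(\fa,\tau)$ is admissible.

For $i\geqslant1$, choose $w\in\cR\setminus P_i$ with $wb\in\cQ^{dq}\subset\cQ^{[q]}$. Then
\[
w\,\phi_q(b)=\phi_q(w^qb)\in\cQ\cR'\subset\cI\cR'.
\]
We conclude that $\delta\phi_q(b)\in\cI\cR'$. Reducing modulo $t^{1/q}$ proves the claim.

Fix a power $Q$ of $p$. For $q\geqslant Q$ we have $\fb_Q^{\,q/Q}\subset\fb_q$, so $(\fb_Q,1/Q)$ is admissible for $I$. Letting $Q\to\infty$ and using \eqref{eq:mass}, we get $W(I)\leqslant\tau^de(\fa)+d^dN$. Now take the infimum over $(\fa,\tau)$.
\end{proof}

\begin{theorem}\label{thm:single}
Every irreducible ideal $I$ of finite colength satisfies
\[
W(I)\leqslant\gamma_d\bigl(\eHK(I)+2\eHK(I+\delta R)\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $\ell(R/I)$, for all rings and data as in Setup \ref{setup} at once. If $I=R$, both sides are zero. Otherwise write $I$ as in \eqref{eq:link}.

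If $f\in\overline\fq$, the result follows from Lemma \ref{lem:integral} and Proposition \ref{prop:lech}, since $\frac12d!(d-1)^d\leqslant\gamma_d$.

If $f\notin\overline\fq$, take $I'$ and $N$ from Lemma \ref{lem:split}. By Remark \ref{rem:base}, the induction hypothesis applies to $I'$. Since $d^d\leqslant\gamma_d$, we get
\[
W(I)\leqslant\gamma_d\bigl(\eHK(I')+N+2\eHK(I'+\delta R_K)\bigr)\leqslant\gamma_d\bigl(\eHK(I)+2\eHK(I+\delta R)\bigr).\qedhere
\]
\end{proof}

\section{Proof of the comparison for weakly $p$-families}\label{sec:families}

\begin{theorem}\label{thm:families}
If $I_\bu$ is a weakly irreducible BBL weakly $p$-family, then
\[
2^{d-1}d!\,\vol(I_\bu)\leqslant\Fvol(I_\bu)\leqslant\gamma_d\vol(I_\bu).
\]
\end{theorem}

\begin{proof}
Adopt Setup \ref{setup}. Choose one element $0\neq c\in\fm$ that serves in the definitions of both a weakly $p$-family and a weakly irreducible family. By induction on $Q$, we have $c^QI_q^{[Q]}\subset I_{qQ}$. From now on, $q$ runs over the infinite set of indices for which $G_q$ is given.

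Put $g=c^2\delta^2$, and choose $z_i$ and $\kappa$ as in \eqref{eq:box}. By that formula and the BBL condition,
\begin{equation}\label{eq:small}
\ell(R/(I_q+cR))=O(q^{d-1}),\qquad\eHK(G_q+\delta R)=O(q^{d-1}).
\end{equation}

\emph{The first inequality.} Let $\fa$ be $\fm$-primary, let $\tau>\theta(\fa)$, and put $n=\lceil\tau q/2\rceil$. For $q\gg0$ we have $\fa^{2n}\subset G_q$. Applying \eqref{eq:dual} to $\fc=G_q+\fa^n$ gives $\ell(R/G_q)\leqslant2\ell(R/\fa^n)$. By \eqref{eq:colon} and \eqref{eq:small},
\[
\ell(R/I_q)\leqslant2\ell(R/\fa^n)+O(q^{d-1}).
\]
Hence $\vol(I_\bu)\leqslant2(\tau/2)^de(\fa)/d!$, as required.

\smallskip
\emph{The second inequality.} Since $\eHK(G_q)\leqslant\eHK(I_q)$, Theorem \ref{thm:single}, Theorem \ref{thm:volmult}(2) and \eqref{eq:small} give
\begin{equation}\label{eq:Wlimit}
\limsup_{q}W(G_q)/q^d\leqslant\gamma_d\vol(I_\bu).
\end{equation}
Fix $q$, and let $(\fa,\tau)$ be admissible for $G_q$. Increasing $\tau$ preserves admissibility, so it suffices to consider rational $\tau=a/n$. For $Q\gg0$ we have $\delta^Q\fa^{\lceil\tau Q\rceil}\subset G_q^{\langle Q\rangle}$. By Lemma \ref{lem:aux},
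\[
g^Q\fa^{\lceil\tau Q\rceil}\subset c^{2Q}G_q^{[Q]}\subset c^QI_q^{[Q]}\subset I_{qQ}.
\]
Thus $(g^n\fa^a)^{\lceil Q/n\rceil}\subset I_{qQ}$ for $Q\gg0$, and $\theta(g^n\fa^a)\leqslant1/(nq)$.

For a positive integer $L$, consider the $\fm$-primary ideal $\fb=g^n\fa^a+\fm^{Lqn}$. By Lemma \ref{lem:theta},
\[
\theta(\fb)\leqslant\frac1{nq}\Bigl(1+\frac{\theta(\fm)}L\Bigr).
\]
Apply \eqref{eq:colon} to $\fb^j$ and $g^{nj}$, and use \eqref{eq:box}. This gives
\[
\ell(R/\fb^j)\leqslant\ell(R/\fa^{aj})+\kappa\,nj\,(Lqnj)^{d-1}.
\]
Hence $e(\fb)\leqslant n^d\bigl(\tau^de(\fa)+d!\,\kappa(Lq)^{d-1}\bigr)$. Taking the infimum over $(\fa,\tau)$, we obtain
\[
\Fvol(I_\bu)\leqslant\Bigl(1+\frac{\theta(\fm)}L\Bigr)^d\Bigl(\frac{W(G_q)}{q^d}+\frac{d!\,\kappa L^{d-1}}q\Bigr).
\]
Let $q\to\infty$ using \eqref{eq:Wlimit}, and then let $L\to\infty$.
\end{proof}

\section{The $F$-signature of pairs}\label{sec:pairs}

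Let $\Delta$ be an effective $\QQ$-divisor on $\Spec R$ such that $K_R+\Delta$ is $\QQ$-Cartier and $(R,\Delta)$ is strongly $F$-regular. The last condition already implies that $R$ is normal and Cohen--Macaulay. For $q=p^e$, put
\[
\cC_q=\Hom_R\bigl(F^e_*R(\lceil(q-1)\Delta\rceil),R\bigr),\qquad
I_q^\Delta=\{r\in R:\psi(r)\in\fm\text{ for all }\psi\in\cC_q\}.
\]
The $F$-signature is $s(R,\Delta)=\vol(I^\Delta_\bu)$ \cite{BST}.

The threshold $\theta$ of this family is the $F$-pure threshold. Indeed, $(R,\Delta,\fa^t)$ is sharply $F$-pure if and only if $\fa^{\lceil t(q-1)\rceil}\not\subset I_q^\Delta$ for some $q>1$. By composing splittings, the same then holds for all powers of $q$. Hence $\Fvol(I_\bu^\Delta)=\Fvol(R,\Delta)$.

\begin{theorem}\label{thm:pairs}
We have $2^{d-1}d!\,s(R,\Delta)\leqslant\Fvol(R,\Delta)\leqslant\gamma_d\,s(R,\Delta)$.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:families}. The family is BBL because $\fm^{[q]}\subset I_q^\Delta$.

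Choose $c\neq0$ vanishing to order at least $p$ along each component of $\Delta$. For $\psi\in\cC_{pq}$ and $a\in R$, the map $r\mapsto\psi(car^p)$ belongs to $\cC_q$. Hence $c(I_q^\Delta)^{[p]}\subset I^\Delta_{pq}$.

Let $R$ act on $\cC_q$ by premultiplication. By duality, $\cC_q\cong R(\lfloor(1-q)(K_R+\Delta)\rfloor)$. Since $K_R+\Delta$ is $\QQ$-Cartier, these rank one modules fall into finitely many isomorphism classes. So there are $\psi_q\in\cC_q$ and a single $c'\neq0$ with $c'\cC_q\subset R\psi_q$ for all $q$. Put
\[
G_q=\{r\in R:\psi_q(rR)\subset\fm\}.
\]
Then $c'G_q\subset I^\Delta_q\subset G_q$. Moreover $G_q$ is the largest ideal in the kernel of the linear form $r\mapsto(\psi_q(r)\bmod\fm)^q$, so it is irreducible.
\end{proof}

\begin{example}
Let $d=3$ and $\Delta=0$. If $R$ is regular, then $s=1$ and $\Fvol=27$, by the inequality $\fpt(\fa)^de(\fa)\geqslant d^d$ of \cite{TW}. If $R=k[[x,y,z,w]]/(xy-zw)$, then $s=2/3$ \cite{Sin} and $\fpt(\fm)^3e(\fm)=16=24s$. So $\Fvol=24s$ in this case. Thus neither constant in Theorem \ref{B} can be improved.
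\end{example}

\section{Reduction from characteristic zero}\label{sec:zero}

To deduce Theorem \ref{C} we must compare the two infima in \eqref{eq:volumes}, a problem raised in \cite{LLX,XZ}. The difficulty is that the relevant ideals in characteristic $p$ need not lie in a bounded family as $p$ varies. We prove the estimate that we need. It uses Borel's fixed point theorem as in the theory of generic initial ideals. Errors are controlled by a Jacobian element; such elements also govern the bounds in \cite{LuP}.

Let $x\in(X,\Delta)$ be a complex klt singularity of dimension $d\geqslant2$, with $X=\Spec B$. Write $\nvol=\nvol(x,X,\Delta)$. Choose generators $x_1,\dots,x_d,y_1,\dots,y_r$ of the $\CC$-algebra $B$ that vanish at $x$, such that the $x_i$ form a transcendence basis.

Choose $0\neq h\in B$ that kills $\Omega_{B/\CC[x_1,\dots,x_d]}$ and vanishes at $x$ and on $\Supp\Delta$. By the Jacobian presentation of this module, there are polynomial relations $F_1,\dots,F_r$ among the generators such that
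\begin{equation}\label{eq:jac}
\bigl(\partial F_i/\partial y_j\bigr)=h\cdot\mathrm{Id}\quad\text{in }B.
\end{equation}
Extend $h$ to a system of parameters $h,z_1,\dots,z_{d-1}$ at $x$, and let $\kappa$ be its colength.

\begin{setup}\label{setup:model}
Spread out these data over a finitely generated subring $A\subset\CC$. For a closed point $\mu\in\Spec A$, let $k$ be an algebraic closure of $A/\mu$. Let $B_k$ be the fiber over $k$, and let $(R_\mu,\Delta_\mu)$ be its completion at the marked point.

After localizing $A$, the following hold for every $\mu$.
\begin{enumerate}
\item The ring $B_k$ is a normal domain of dimension $d$.
\item The pair $(R_\mu,\Delta_\mu)$ is log $\QQ$-Gorenstein and strongly $F$-regular \cite{Tak04}.
\item The element $h$ vanishes on $\Supp\Delta_\mu$, and $h,z_1,\dots,z_{d-1}$ is a system of parameters of colength $\kappa$.
\end{enumerate}
\end{setup}

A statement holds \emph{for general $\mu$} if it holds at all closed points of a dense open subset of $\Spec A$. If $A$ lies in a number field, this excludes finitely many primes. By Chevalley's theorem, we may enlarge $A$ when proving such a statement.

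We use the following standard fact. Let $\fa\subset B$ be primary to the maximal ideal of $x$ and defined over $A$, and let $\varepsilon>0$. Then, for general $\mu$,
\begin{equation}\label{eq:reduction}
e(\fa_\mu)=e(\fa),\qquad|\fpt(R_\mu,\Delta_\mu;\fa_\mu)-\lct(X,\Delta;\fa)|<\varepsilon.
\end{equation}
The equality follows from generic freeness of the associated graded ring. The inequality holds because multiplier ideals reduce to test ideals \cite{HY,Tak04}; see \cite[Theorem 2.5]{Tak08} for triples.

In the rest of this section, $R=R_\mu$ and $\theta=\fpt(R_\mu,\Delta_\mu;\,\cdot\,)$.

\begin{lemma}\label{lem:bounded}
Adopt Setup \ref{setup:model}, and fix $N\geqslant1$ and $\varepsilon>0$. For general $\mu$, every ideal $\fc$ of $R$ with $\fm^N\subset\fc\subset\fm$ satisfies $\theta(\fc)^de(\fc)\geqslant\nvol-\varepsilon$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be the monomials of degrees $1,\dots,N-1$ in the generators, and let $T=\Spec A[u_{ij}:1\leqslant i,j\leqslant n]$. Every $\fc$ in question is a geometric fiber, over a closed point of $T$, of the ideal generated by $\fm^N$ and the elements $\sum_ju_{ij}b_j$. Call a closed point of $T$ \emph{bad} if the inequality fails there.

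Suppose that the bad points have dense image in $\Spec A$. Then some irreducible component $\Spec A'$ of their closure dominates $\Spec A$, and the bad points are dense in it. Embed the domain $A'$ in $\CC$ over $A$. This produces an ideal $\fa\subset B$ defined over $A'$, and $\lct(\fa)^de(\fa)\geqslant\nvol$ by \eqref{eq:volumes}. By \eqref{eq:reduction}, a general closed point of $\Spec A'$ is not bad. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:descent}
Adopt Setup \ref{setup:model}. Let $q\geqslant d$, and let $\fb_0$ be a proper ideal of $R$ containing $(\fm^N)^{[q]}$. Then there is an ideal $\fc$ with $\fm^N\subset\fc\subset\fm$ such that
\[
\theta(\fc)\leqslant q\,\theta(\fb_0),\qquad\binom qd e(\fc)\leqslant\ell(R/\fb_0)+3d\kappa N^{d-1}q^d.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: automorphisms.} By \eqref{eq:jac}, the $x_i$ form a separating transcendence basis of the fraction field $L$ of $B_k$. So $x_i\mapsto x_i+t_i$ extends to a homomorphism
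\[
L\to L[[t_1,\dots,t_d]],\qquad f\mapsto\sum_\alpha\partial^{[\alpha]}(f)\,t^\alpha,
\]
with $\partial^{[0]}=\mathrm{id}$. Substitute $t_i=h^2u_i$, and write the image of $y_j$ as $y_j+hw_j$, where $w_j\in(u)L[[u]]$. Expand the equation $F_i(x+h^2u,y+hw)=0$ and divide by $h^2$. By \eqref{eq:jac},
\[
w_i=(\text{a linear form in }u)+(\text{terms of degree at least $2$ in }u,w),
\]
with coefficients in $B_k$. By induction on the degree in $u$, we get $w_i\in(u)B_k[[u]]$. (This is the classical argument of Eisenstein.)

For $\lambda\in k^d$, the substitution $u=h\lambda$ now gives a homomorphism
\[
\sigma_\lambda=\sum_\alpha\lambda^\alpha h^{3|\alpha|}\partial^{[\alpha]}:B_k\to R
\]
which is congruent to the identity modulo $h^2$. It extends to an automorphism of $R$ that acts trivially on $\fm/\fm^2$. This automorphism fixes every prime containing $h$. Hence it preserves $\Delta_\mu$, and so it preserves every ideal $I^{\Delta_\mu}_Q$.

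\smallskip
\emph{Step 2: an invariant ideal.} Put $l=\ell(R/\fb_0)$. The ideals of colength $l$ form a closed subset of a Grassmannian of $R/\fm^l$. Let $Y$ be the set of such ideals $\fb$ that contain $(\fm^N)^{[q]}$ and satisfy $\fb^n\subset I^{\Delta_\mu}_Q$ whenever $\fb_0^n\subset I^{\Delta_\mu}_Q$. Each of these conditions is closed. So $Y$ is projective, contains $\fb_0$, and is stable under every $\sigma_\lambda^{\pm1}$.

The $\sigma_\lambda$ generate a closed connected subgroup of $\mathrm{GL}(R/\fm^l)$ \cite[Proposition 2.2]{Bor}. This group is unipotent, since it acts trivially on the associated graded ring. By Borel's theorem \cite[Theorem 10.4]{Bor}, it fixes some $\fb\in Y$. Then $\theta(\fb)\leqslant\theta(\fb_0)$. Since $k$ is infinite, we also have
\[
h^{3|\alpha|}\partial^{[\alpha]}(f)\in\fb\cap B_k\qquad\text{for all }f\in\fb\cap B_k\text{ and all }\alpha.
\]

\smallskip
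\emph{Step 3: descent.} Put $\fc=\{a\in R:a^q\in\fb\}$. Then $\fm^N\subset\fc\subset\fm$ and $\fc^{[q]}\subset\fb$. By Lemma \ref{lem:theta}, $\theta(\fc)\leqslant q\,\theta(\fb_0)$.

Let $f\in\fb\cap B_k$. Write $f=\sum f_\alpha^qx^\alpha$ with $f_\alpha\in L$, where multi-indices now range over $\{0,\dots,q-1\}^d$. For $\beta$ in this range, $\partial^{[\beta]}$ is $L^q$-linear. Taylor's formula therefore gives the identity
\[
\sum_\alpha f_\alpha^qZ^\alpha=\sum_\beta\partial^{[\beta]}(f)\,(Z-x)^\beta\qquad\text{in }L[Z_1,\dots,Z_d].
\]
Comparing coefficients and using Step 2, we find $(h^{3d}f_\alpha)^q\in\fb\cap B_k$. Since $B_k$ is normal, $h^{3d}f_\alpha$ lies in $B_k$, and hence in $\fc$. Thus $h^{3dq}\fb\subset\fc^{[q]}$. By \eqref{eq:colon} and \eqref{eq:box},
\[
\ell(R/\fc^{[q]})\leqslant l+\kappa\cdot3dq\cdot(Nq)^{d-1}.
\]

Finally, let $\fq$ be a minimal reduction of $\fc$. Since $R$ is $F$-regular, the Brian\c con--Skoda theorem \cite[Theorem 5.4]{HH} gives $\fc^{[q]}\subset\overline{\fq^q}\subset\fq^{q-d+1}$. The last ideal has colength $\binom qde(\fc)$.
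\end{proof}

\begin{theorem}\label{thm:zero}
Adopt Setup \ref{setup:model}, and let $\varepsilon>0$. For general $\mu$,
\[
\frac{\nvol}{\gamma_d}-\varepsilon\leqslant s(R_\mu,\Delta_\mu)\leqslant\frac{\nvol}{2^{d-1}d!}+\varepsilon.
\]
\end{theorem}

\begin{proof}
For the upper bound, apply \eqref{eq:reduction} to an ideal that nearly attains the first infimum in \eqref{eq:volumes}, and use Theorem \ref{thm:pairs}.

For the lower bound, fix an integer $j\geqslant1$ and put $N=j^{d+1}$. Take $\mu$ general, so that Lemma \ref{lem:bounded} holds with error $1/j$. Let $\fa$ be any $\fm$-primary ideal of $R$. Strong $F$-regularity gives $\theta(\fa)>0$. Consider
\[
\fb_0=\fa^{\lceil j^d\theta(\fa)q\rceil}+(\fm^N)^{[q]}.
\]
The ideal $\fm$ has $d+r$ generators, so $\theta(\fm)\leqslant d+r$. Using Lemma \ref{lem:theta}, we get
\[
q\,\theta(\fb_0)\leqslant\frac1{j^d}\Bigl(1+\frac{d+r}j\Bigr),\qquad
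\limsup_{q\to\infty}\frac{d!\,\ell(R/\fb_0)}{q^d}\leqslant j^{d^2}\theta(\fa)^de(\fa).
\]
Apply Lemma \ref{lem:bounded} to the ideal $\fc$ given by Lemma \ref{lem:descent}, and let $q\to\infty$. Since $N^{d-1}=j^{d^2-1}$, we obtain
\[
\nvol-\frac1j\leqslant\Bigl(1+\frac{d+r}j\Bigr)^d\Bigl(\theta(\fa)^de(\fa)+\frac{3d\cdot d!\,\kappa}j\Bigr).
\]
Take the infimum over $\fa$. By Theorem \ref{thm:pairs}, we may replace $\theta(\fa)^de(\fa)$ by $\gamma_d\,s(R_\mu,\Delta_\mu)$. The numbers $d$, $r$ and $\kappa$ do not depend on $\mu$, so a sufficiently large $j$ gives the result.
\end{proof}

\begin{example}
A smooth threefold point has $\nvol=27$, and the ordinary double point has $\nvol=16$ (see \cite{LLX}). So Theorem \ref{C} is sharp on both sides.

The anticanonical cone over a K-semistable smooth del Pezzo surface of degree $n$ has $\nvol=n$ \cite{LLX}. The $F$-signatures of its reductions therefore accumulate only in $[n/27,n/24]$. For every smooth cubic surface, this interval is $[1/9,1/8]$.
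\end{example}

The only place where our argument exceeds the constant $d^d$ is the case $f\in\overline\fq$ of Theorem \ref{thm:single}. This suggests the following question.

\begin{question}
For $d\geqslant4$, does Theorem \ref{A} hold with $d^d$ in place of $\gamma_d$? By the proof of Theorem \ref{thm:zero}, an affirmative answer would give \eqref{eq:question} in every dimension.
\end{question}

\end{document}
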